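\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
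\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title{Flat Deformations of $\mathbf h$-Deformed Spaces\\ for Reductive Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the flat deformations, by terms of order zero, of the $\mathbf h$-deformed coordinate ring of any finite-dimensional module over any reductive Lie algebra. Herlemont and Ogievetsky solved this problem for copies of the tautological $\gl_n$-module and its dual. In general a flat deformation is a sum of blocks. The blocks are built from constant, linear and quadratic terms, three series depending on arbitrary rational functions, and a short list of sporadic terms, which includes terms for $G_2$ and for the spin module of $\so_7$. As a consequence we classify the infinitesimal Hecke algebras of Etingof, Gan and Ginzburg for all reductive Lie algebras and all modules.
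\end{abstract}

\section{Introduction}

Let $\g$ be a reductive Lie algebra and $M$ a finite-dimensional $\g$-module. The reduction algebra \cite{KO,Zh} of $\U(\g\ltimes M)$ with respect to $\g$ is a quadratic ring whose relations are given by a dynamical R-matrix. It is the $\mathbf h$-deformed version of the symmetric algebra of $M$. Adding terms of order zero to the relations gives $\mathbf h$-deformed analogues of Weyl algebras and of enveloping algebras. One wants to know which terms preserve the Poincar\'e--Birkhoff--Witt (PBW) property.

Herlemont and Ogievetsky \cite{HO} answered this question when $\g=\gl_n$ and $M$ is a sum of copies of the tautological module $V$ and of $V^*$. For $M=V\oplus V^*$ they found an infinite-dimensional family labeled by a potential. With more copies only constants survive. Particular reduction algebras of symplectic type were studied later in \cite{Ba,HW}. A parallel question concerns $\U(\g\ltimes M)$ itself, whose PBW deformations are the infinitesimal Hecke algebras of Etingof, Gan and Ginzburg. These were classified for $(\gl_n,V\oplus V^*)$ and $(\ssp_{2n},V)$ in \cite{EGG}, and for $(\so_N,V)$ by Tsymbaliuk \cite{Ts}. Both papers leave the general case open, and we know of no later solution.

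In this article we answer both questions for every $\g$ and every $M$. Several entries of the answer are known: the potentials of \cite{HO}, the polynomial members of the three classical series \cite{EGG,Ts}, the symmetric pairs \cite{EGG}, and quadratic brackets which occur in the Poisson algebras of \cite{CMS} and in minimal W-algebras \cite{Pr}. The new results are the completeness of the list, the non-polynomial members of the orthogonal and symplectic series, and the sporadic terms other than those of $\ssl_n$.

The leading part of a flat term satisfies a system of differential equations. Chi, Merkulov and Schwachh\"ofer \cite{CMS} used this system to construct torsion-free connections; it says that a certain derivative is an algebraic curvature tensor. We use the link in the opposite direction. The classifications of prolongations \cite{KN} and of holonomy algebras \cite{MS}, which we quote without proof, leave a short list of modules. For each of them we solve the system and lift all solutions.

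Section~\ref{s2} defines the rings. Section~\ref{s3} begins with the two known situations and then states the results. The proofs occupy Section~\ref{s4}.

\medskip\noindent{\bf Notation.} The field $\K$ has characteristic zero, and $\g$ is split over $\K$, with Cartan subalgebra $\h$ and Weyl group $W$. Except for Verma modules, modules are finite-dimensional and $\h$-diagonalizable, with weight spaces $M_\mu$. We identify $\g$ with $\g^*$ by a nondegenerate invariant form $(\,,)$ with dual bases $e_k,e^k$. Root vectors satisfy $(e_\alpha,e_{-\alpha})=1$. Let $F$ be the field of rational functions of $\la\in\h^*$. We put $f[\nu]=f(\la+\nu)$ and write $\partial_\nu$ for the derivative along $\nu$.

For $\gl_n$, $\ssl_n$, $\ssp_{2n}$ and $\so_N$, with $n=\lfloor N/2\rfloor$, the tautological module is $V$ and $\ve_1,\dots,\ve_n$ are the usual weights. For $G_2$, the weights $\ve_1,\ve_2,\ve_3$ are short roots with sum zero. In all these cases the roots $\ve_i-\ve_j$ have squared length~$2$, and $\la_j=(\la,\ve_j)$, $\partial_j=\partial_{\ve_j}$. Put $u_j=\la_j$ for $\gl_n$, $\ssl_n$, put $u_j=\la_j^2$ for $\so_N$, $\ssp_{2n}$, and let
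\[
\chi_j=\prod_{k\ne j}(u_j-u_k).
\]

\section{Coordinate rings and zero-order terms}\label{s2}

Let $\cM$ be the Verma module over $F\otimes\g$ with highest weight $\la-\rho$, and $\cM_\nu$ the one with highest weight $\la+\nu-\rho$. These modules are simple, and $E\otimes\cM\cong\bigoplus_\nu E_\nu\otimes\cM_\nu$ for every module~$E$. Let $\Phi(E)$ be the space of singular vectors in $E\otimes\cM$. It is an $F$-bimodule, with $fw=wf[\nu]$ for $w$ of weight $\la+\nu-\rho$. Composition of intertwiners identifies $\Phi(E)\otimes_F\Phi(E')$ with $\Phi(E\otimes E')$ and makes $\Phi$ an exact tensor functor, see \cite{ES}.

Thus $T=\bigoplus_kT^k$, with $T^k=\Phi(M^{\otimes k})$, is the tensor ring of $\Phi(M)$. The transpositions $s_i\in\mathbb S_k$ act on $T^k$ by bimodule maps; $s_1$ is the dynamical R-matrix. The $\mathbf h$-deformed coordinate ring of $M$ is
\[
\Phi(S(M))=T/(w-s_1w\colon w\in T^2).
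\]
It is the reduction algebra of $\U(\g\ltimes M)$, taken over $F$. A \emph{zero-order term} is a bimodule map $\kappa\colon T^2\to F$ with $\kappa s_1=-\kappa$. It defines the filtered ring
\[
\Diff_\kappa(M)=T/(w-s_1w-\kappa(w)\colon w\in T^2).
\]

We need a more convenient description of $\kappa$. Identify the center $Z$ of $\U(\g)$ with $\K[\h^*]^W\subset F$ through its action on $\cM$, and put $\UU=\U(\g)\otimes_ZF$. By theorems of Kostant and Duflo \cite[Chapter~8]{Di}, $\UU=\mathcal H\otimes F$, where $\mathcal H$ consists of the symmetrized harmonic polynomials; moreover $\dim_F\Hom_\g(E,\UU)=\dim E_0$, and $\UU$ acts faithfully on $\cM$. A bimodule map $\Phi(E)\to F$ is the same as an intertwiner $E\otimes\cM\to\cM$. Comparing dimensions, we see that zero-order terms are the same as equivariant skew forms
\[
\kappa\colon M\times M\to\UU .
\]

Let $P_\nu$ be the projector of $E\otimes\cM$ onto the copies of $\cM_\nu$. It is a Lagrange interpolation polynomial in the coproduct of the quadratic Casimir element, so $P_\nu\in\End E\otimes\UU$. The coproduct extends to a homomorphism
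\[
\Delta_E\colon\UU\to\End E\otimes\UU,\qquad \Delta_E(f)=\sum_\nu f[\nu]P_\nu\quad(f\in F).
\]
These maps are natural in $E$ and coassociative. Hence the commutative ring $\mathcal O$ of matrix coefficients of modules acts on $\UU$. We write $g$ for the matrix of coefficients of the module under consideration, so that $gu=\Delta_E(u)$.

\section{Flat deformations}\label{s3}

\subsection{Two examples}\label{s31}

{\bf 1.} Let $\g=\gl_n$ and $M=V\oplus V^*$. A zero-order term is an $n$-tuple $(\sigma_1,\dots,\sigma_n)$, and $\Diff_\kappa(M)$ is the ring $\Diff_{\mathbf h}(\sigma_1,\dots,\sigma_n)$ of \cite{HO} with scalars extended to $F$. That paper takes coefficients in the subring $\bar\U(\h)\subset F$ of functions whose poles lie on the hyperplanes $(\la,\alpha^\vee)\in\mathbb Z$. It proves that the PBW property holds exactly when
\begin{equation}\label{HOpot}
\sigma_i=\sigma-\sigma[-\ve_i],\qquad \sigma=\sum_j\pi_j(\la_j)/\chi_j,\qquad \pi_j\in\K[t].
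\end{equation}

{\bf 2.} Let $\kappa$ take values in $\U(\g)$, and let $H_\kappa$ be the quotient of $\U(\g)\ltimes T(M)$ by the relations $xy-yx=\kappa(x,y)$. If $\operatorname{gr}H_\kappa=\U(\g\ltimes M)$, then $H_\kappa$ is called an infinitesimal Hecke algebra \cite{EGG}. Its reduction algebra is $\Diff_\kappa(M)$.

\subsection{Main question and results}\label{s32}

\subsubsection{Main question}
We call $\kappa$ \emph{flat} if the natural map $\Phi(S(M))\to\operatorname{gr}\Diff_\kappa(M)$ is bijective. Our aim is to list the flat terms for all $\g$ and $M$. As in \cite{EGG,HO}, terms of order one are not allowed. With them the problem would contain, already for $\g=0$, the classification of all Lie algebras.

\subsubsection{Poincar\'e--Birkhoff--Witt property}

\begin{Proposition}\label{pPBW}
A zero-order term is flat if and only if
\begin{equation}\label{J}
\cyc (g-1)z\cdot\kappa(x,y)=0\quad\text{in }M\otimes\UU,\qquad x,y,z\in M .
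\end{equation}
\end{Proposition}

For $\kappa$ with values in $\U(\g)$ this is the Jacobi identity of \cite{EGG}. The proof, in Section~\ref{s41}, works equally over $\bar\U(\h)$. So the flat terms over $\bar\U(\h)$ are the flat terms over $F$ whose coefficients lie in $\bar\U(\h)$.

\subsubsection{Blocks}
By a \emph{block} we mean either an irreducible module, or a sum of two irreducible modules on which we consider only terms vanishing on each summand. Decompose $M=\bigoplus_iM_i$ into irreducibles, and $\kappa=\sum_{i\le j}\kappa_{ij}$ accordingly. Then $\kappa_{ij}$ is a term of the block $M_i+M_j$. For an ideal $\kk\subset\g$, let $\UU(\kk)\subset\UU$ be the ring $\UU$ constructed for $\kk$.

\begin{Proposition}\label{pblocks}
\begin{enumerate}
\item[(i)] Let $\kk_{ij}$ be the kernel of the action of $\g$ on $\bigoplus_{l\ne i,j}M_l$. The term $\kappa$ is flat if and only if every $\kappa_{ij}$ is flat on $M_i+M_j$ and takes values in $\UU(\kk_{ij})$.
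\item[(ii)] Let $\kk$ be the kernel of the action on a block. The flat terms of this block for $\g$ are its flat terms for $\g/\kk$ over the ground field $\K((\h\cap\kk)^*)$.
\end{enumerate}
\end{Proposition}

This is proved in Section~\ref{s42}. It reduces the question to faithful blocks. Part (i) also explains the rigidity of several copies found in \cite{HO}: a third faithful summand forces $\kk_{ij}=0$.

\subsubsection{The classification}
We first define the terms which appear in the answer.

\emph{Terms with a potential.} Let $\sigma\in F$. If $M=E\oplus E^*$, put
\begin{equation}\label{ks1}
\kappa_\sigma(x,y)=\langle x,(g-1)y\rangle\sigma,\qquad x\in E,\ y\in E^*.
\end{equation}
If $M$ is irreducible with a nondegenerate invariant form $B$, $B(y,x)=\eta B(x,y)$, $\eta=\pm1$, put
\begin{equation}\label{ks2}
\kappa_\sigma(x,y)=B(x,(g-1)y)\sigma-B(y,(g-1)x)\sigma .
\end{equation}

\emph{Orthogonal and symplectic series.} Let $M=V$ for $\so_N$ ($\eta=1$) or $\ssp_{2n}$ ($\eta=-1$). Put $D_j=\chi_j$ for $\so_{2n}$, and $D_j=\la_j\chi_j$ otherwise. For a function $\tau$ of one variable let
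\begin{equation}\label{kjt}
\kappa_{j,\tau}(x,y)=B(x,Ay)-B(y,Ax),\qquad
A=\frac{\tau(\la_j)}{D_j[\ve_j]}P_{\ve_j}+\eta\,\frac{\tau(\la_j-1)}{D_j[-\ve_j]}P_{-\ve_j}.
\end{equation}

\emph{Quadratic terms.} Consider the modules
\begin{equation}\label{six}
\begin{gathered}
(\ssl_2,S^3\K^2),\qquad(\ssl_2\oplus\so_m,\K^2\otimes\K^m),\ m\ge3,\qquad(\ssp_6,\K^{14}\subset\Lambda^3\K^6),\\
(\ssl_6,\Lambda^3\K^6),\qquad(\so_{12},\K^{32}),\qquad(E_7,\K^{56}).
\end{gathered}
\end{equation}
Each has an invariant symplectic form $\omega$. By \cite[Section~2.2]{CS}, the form on $\g$ can be chosen so that the product $x\circ y\in\g$ defined by $(A,x\circ y)=\omega(Ax,y)$ satisfies
\[
(x\circ y)z-(x\circ z)y=2\omega(y,z)x-\omega(x,y)z+\omega(x,z)y.
\]
With this choice, let $\kappa^{(2)}(x,y)\in\U(\g)$ be the symmetrization of the polynomial
\begin{equation}\label{quad}
p\mapsto(p,p)\,\omega(x,y)+\omega(px,py),\qquad p\in\g .
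\end{equation}

\begin{Theorem}\label{main}
Let $\g$ act faithfully on a block $M$. A zero-order term of this block is flat if and only if it is a linear combination of the following terms.
\begin{enumerate}
\item[(1)] \emph{Constant terms:} invariant skew forms with values in $\K$.
\item[(2)] \emph{Linear terms:} brackets with values in $\g$ which make $\g\oplus M$ a Lie algebra.
\item[(3)] \emph{Quadratic terms:} $\kappa^{(2)}$ for the modules \eqref{six}.
\item[(4)] \emph{Series:} for $n\ge2$, $j=1,\dots,n$ and arbitrary $\tau\in\K(t)$, the terms $\kappa_\sigma$ with $\sigma=\tau(\la_j)/\chi_j$ for $(\gl_n,V\oplus V^*)$, and the terms $\kappa_{j,\tau}$ for $(\so_N,V)$ and $(\ssp_{2n},V)$. For $n=1$, that is, for $\gl_1$, $\so_3$, $\ssp_2$, all zero-order terms of these modules.
\item[(5)] \emph{Sporadic terms:} $\kappa_\sigma$ in the following cases, where $n\ge2$:
\[
\begin{array}{lll}
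\g&M&\sigma\\ \hline
\ssl_n&V\oplus V^*&1/\chi_j,\quad j=1,\dots,n\\
\ssp_{2n},\ \csp_{2n}&V\oplus V^*&1/(\la_1\cdots\la_n)\\
\ssl_2\oplus\ssp_{2n}&\K^2\otimes V&1/(\la_1\cdots\la_n)\\
\so_7&\text{spin module }\K^8&1/\chi_j,\quad j=1,2,3\\
G_2&\K^7&1/\big((\la_1-\la_2)(\la_1-\la_3)(\la_2-\la_3)\big)
\end{array}
\]
\end{enumerate}
\end{Theorem}

Here $\csp_{2n}=\ssp_{2n}\oplus\K\,\mathrm{Id}$. The proof is given in Sections~\ref{s43}--\ref{s47}.

For $\gl_n$, the term \eqref{ks1} has $\sigma_i=\sigma-\sigma[-\ve_i]$ in the normalization of \cite{HO}, because $g-1$ acts on the summand $\cM_{-\ve_i}$ of $V^*\otimes\cM$ by $\sigma[-\ve_i]-\sigma$. Requiring $\sigma_i\in\bar\U(\h)$ makes the functions $\tau$ polynomial, and we recover \eqref{HOpot}.

\subsubsection{Infinitesimal Hecke algebras}

\begin{Corollary}\label{cor}
Let $\kappa$ take values in $\U(\g)$. Then $H_\kappa$ is an infinitesimal Hecke algebra if and only if each $\kappa_{ij}$ takes values in $\U(\kk_{ij})$ and is a combination of the terms (1)--(3) and of the polynomial members of the series (4), the latter being the terms found in \cite{EGG,Ts}. The coefficients of the combination lie in the center of $\U(\kk)$, where $\kk$ is the kernel of the action on $M_i+M_j$.

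In particular, on a faithful block other than $(\gl_n,V\oplus V^*)$, $(\so_N,V)$ and $(\ssp_{2n},V)$, the degree of $\kappa$ is at most two.
\end{Corollary}

Section~\ref{s48} contains the proof. Note also that if the potential in \eqref{HOpot} is a complete symmetric polynomial, then $\sigma\in Z$ and $\kappa_\sigma$ takes values in $\U(\gl_n)$. The corresponding ring is therefore the reduction algebra of $H_{\kappa_\sigma}$. This answers a question raised in \cite{HO}. Complete symmetric polynomials were met in the study of these algebras in \cite{DT}.

\section{Proofs of statements in Section \ref{s32}}\label{s4}

\subsection{Poincar\'e--Birkhoff--Witt property. Proof of Proposition \ref{pPBW}}\label{s41}

The criterion is of the type given in \cite{BG}; we adapt the symmetric group argument of \cite{DM}. Let $\kappa_i\colon T^k\to T^{k-2}$ be $\kappa$ applied to the factors $i$, $i+1$. On $T^3$ the map $\kappa_1-\kappa_2$ corresponds to the intertwiner
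\[
x\otimes y\otimes z\otimes m\mapsto\Delta_M(\kappa(x,y))(z\otimes m)-x\otimes\kappa(y,z)m .
\]
So \eqref{J} says that $\kappa_1=\kappa_2$ on $\Phi(\Lambda^3M)$. This is necessary, since for $w\in\Phi(\Lambda^3M)$ the element $(\kappa_1-\kappa_2)w\in T^1$ lies in the ideal of relations.

Conversely, assume \eqref{J}. Let $I_k$ be spanned by the elements $w-s_iw-\kappa_iw$ with $w\in T^l$, $l\le k$. We must show that $I_k\cap T^{\le k-1}=I_{k-1}$. Put $Q=T^{\le k-1}/I_{k-1}$, and define operators on $T^k\oplus Q$ by $\hat s_i(w,q)=(s_iw,q+\kappa_iw)$. They are involutions. For $|i-j|>1$ they commute, since
\[
\kappa_i(1-s_j)w\equiv\kappa_j(1-s_i)w\pmod{I_{k-2}};
\]
both sides are congruent to $w$ with $\kappa$ applied in both places. With $j=i+1$, the defect of the braid relation is
\[
\kappa_i(1-s_j+s_js_i)-\kappa_j(1-s_i+s_is_j)=\tfrac12(\kappa_i-\kappa_j)\operatorname{Alt}=0,
\]
where $\operatorname{Alt}$ is the alternating sum over the group generated by $s_i,s_j$. Thus $\mathbb S_k$ acts on $T^k\oplus Q$, trivially on $Q$. In characteristic zero $Q$ embeds into the coinvariants, which are $T^{\le k}/I_k$. \qed

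\subsection{Symbols. Proof of Proposition \ref{pblocks}}\label{s42}

{\bf 1.} Let $\cS=S(\g)\otimes_{S(\g)^\g}F$. Its elements are algebraic functions on $\g^*$. The derivations $\partial^k$ of $S(\g)$, with $\partial^ke_l=\delta^k_l$, extend uniquely to $\cS$. Put $X=\sum_ke_k\partial^k$. In any module, $X$ is a matrix of commuting derivations. Restriction to $\h^*$ is a map $\cS\to F$, and by Kostant's theorem it identifies $\Hom_\g(E,\cS)$ with $E_0^*\otimes F$. So equivariant identities may be checked on $\h^*$.

Filter $\UU=\mathcal H\otimes F$ by total degree, a rational function having its degree at infinity. Then $\operatorname{gr}\UU$ is the span of the homogeneous elements of $\cS$. The leading part $\bar u$ of $u\in\UU$ is its \emph{symbol}. Let $\hat F$ be the completion of $F$, formed by the series $\sum_{d\le d_0}f_d$ of homogeneous rational functions.

\begin{Lemma}\label{lsymb}
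If $u\in\UU$ has degree $d$, then $(g-1)u$ has degree at most $d-1$, and its part of degree $d-1$ is $X\bar u$.
\end{Lemma}

\begin{proof}
The claim holds for $u\in\g$ and passes to products, so it holds on $\U(\g)$. The Lagrange formula shows that $P_\nu$ has degree $0$ and that $\bar P_\nu$ restricts on $\h^*$ to the projector onto $E_\nu$. For $f\in F$ we have $(g-1)f=\sum_\nu(f[\nu]-f)P_\nu$, whose part of degree $d-1$ is $\sum_\nu(\partial_\nu\bar f)\bar P_\nu$. This is a derivation in $\bar f$. It agrees with $X$ on $\K[\h^*]^W$, and hence on the algebraic extension $F$ of its field of fractions.
\end{proof}

Consequently the symbol of a flat term is a homogeneous solution of the \emph{classical system}
\begin{equation}\label{C}
\cyc Xz\cdot\kappa(x,y)=0
\end{equation}
for an equivariant skew form $\kappa\colon M\times M\to\cS$.

{\bf 2.} Let $\kk$ be the kernel of the action on a module $E$. We claim that $(g-1)u=0$ in $\End E\otimes\UU$ if and only if $u\in\UU(\kk)$. The condition is clearly sufficient. Conversely, write $\g=\kk\oplus\g'$ with an ideal $\g'$. By Lemma~\ref{lsymb}, $\bar u$ is killed by the derivations in the variables of $\g'$. So $\bar u$ is $\g'$-invariant, and its coefficients in $F$ do not depend on the variables of $\h\cap\g'$. Hence $\bar u$ is the symbol of an element of $\UU(\kk)$. We subtract this element and repeat. It follows that $u$ involves only the harmonic polynomials of $\kk$, with coefficients whose expansions in $\hat F$ do not depend on the variables of $\h\cap\g'$. This proves the claim.

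{\bf 3.} Take $x,y,z$ in the summands $M_i$ and project \eqref{J} to each summand. The matrix $g$ preserves the summands, so the equations separate. They are \eqref{J} for each $\kappa_{ij}$ on $M_i+M_j$, and $(g-1)\kappa_{ij}=0$ in $M_l$ for $l\ne i,j$. Paragraph 2 now gives (i).

In (ii) write $\g=\kk\oplus\g'$. Equivariance under $\kk$ means that $\kappa$ takes values in the ring $\UU$ of $\g'$ over the field $\K((\h\cap\kk)^*)$. The action of $g$ is linear over this field. \qed

\subsection{Lifting classical solutions}\label{s43}

We use the exponential map, as in \cite[Section~4]{EGG}. The symmetrization $\sym\colon S(\g)\to\U(\g)$ is a map of coalgebras, so $\varphi\cdot\sym(f)=\sym(\varphi(e^X)f)$ for $\varphi\in\mathcal O$. Since $e^X-1=\frac{e^X-1}{X}X$, we obtain the first lifting result.

\begin{Lemma}\label{lpoly}
The symmetrization of a polynomial solution of \eqref{C} is flat.
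\end{Lemma}

Rational potentials need a further argument.

\begin{Lemma}\label{lduflo}
Let $\sigma\in F$, and let $\mathcal N\subset\mathcal O$ be stable under conjugation. Suppose that for all $\varphi\in\mathcal N$, every homogeneous term of the series $\varphi(e^X)$ kills $\sigma$ in $\cS$. Then $\mathcal N\sigma=0$ in $\UU$.
\end{Lemma}

\begin{proof}
Let $\pr(u)\in F$ be the diagonal matrix element of $u\in\UU$ at the highest vector of $\cM$. The Duflo map $\sym\circ\,j^{1/2}(X)$, where $j(X)=\det\frac{\sinh(\operatorname{ad}X/2)}{\operatorname{ad}X/2}$, sends an invariant polynomial to the central element which we identify with it \cite{Du}. Let $\exp\ell(X)$ be the Cartan factor in the Gauss decomposition of $e^X$. For $\sigma\in\K[\h^*]^W$ we obtain
\begin{equation}\label{duf}
\pr(\varphi\sigma)=\big(\Theta\,\varphi(e^X)\sigma\big)\big|_{\h^*},\qquad
\Theta=j^{1/2}(X)\exp\big((\la-\rho,\ell(X))-(\la,X)\big),
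\end{equation}
where $\la$ stands to the left of the derivations. Since $(\la,\ell(X)-X)$ vanishes to second order in $X$, the term of $\Theta$ of order $k$ in $X$ has degree at most $k/2$ in $\la$. So the part of the right side which lowers the degree by a given amount is a differential operator of finite order in $\sigma$, with coefficients in $F$. The left side has the form $\sum_\nu b_\nu\sigma[\nu]$ with $b_\nu\in F$, and Taylor's formula gives it an expansion of the same kind.

The basic invariants are local coordinates at a generic point of $\h^*$. Hence differential operators which agree on $\K[\h^*]^W$ are equal, and \eqref{duf} holds in $\hat F$ for all $\sigma\in F$. Under our hypothesis this gives $\pr(\mathcal N\sigma)=0$. The space $\mathcal N\sigma$ is $\operatorname{ad}\g$-stable. Commuting root vectors through it, we see that all its matrix elements for the Shapovalov form vanish. As $\cM$ is simple and faithful, $\mathcal N\sigma=0$.
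\end{proof}

In the situations \eqref{ks1}, \eqref{ks2} with $\eta=1$, and \eqref{ks2} with $\eta=-1$, respectively, put
\[
\kappa^0_\sigma(x,y)=\langle x,Xy\rangle\sigma,\qquad 2B(x,Xy)\sigma,\qquad B(x,X^2y)\sigma .
\]
The term $\kappa_\sigma$ is obtained from $\sigma$ by applying $g-1$, $g-g^{-1}$, and $g+g^{-1}-2=-(g-1)(g^{-1}-1)$, respectively. By Lemma~\ref{lsymb}, for homogeneous $\sigma$ its leading part is $\kappa^0_\sigma$.

\begin{Lemma}\label{lpot}
If $\kappa^0_\sigma$ satisfies \eqref{C}, then $\kappa_\sigma$ is flat.
\end{Lemma}

\begin{proof}
In the case \eqref{ks1}, take $y,z\in E^*$ in \eqref{C} and take the trace over $z$. This gives $X^2\sigma=(\tr X)X\sigma$ in $E^*$. In the case \eqref{ks2}, apply $X$ to \eqref{C} and take the trace over $z$. This gives
\[
(\tr X^2)\kappa^0_\sigma(x,y)=\kappa_\sigma^0(X^2x,y)+\kappa^0_\sigma(x,X^2y),
\]
that is, $2X^{k+2}\sigma=(\tr X^2)X^k\sigma$, with $k=1$ for $\eta=1$ and $k=2$ for $\eta=-1$.

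Write $\kappa_\sigma(x,y)=\varphi_{xy}(g)\sigma$. In all cases we conclude that $\varphi_{xy}(e^X)\sigma=f(X)\kappa^0_\sigma(x,y)$ term by term, for a scalar power series $f$. Therefore
\[
\cyc\varphi_{xy}(e^X)(e^X-1)z\cdot\sigma=f(X)\frac{e^X-1}{X}\cyc Xz\cdot\kappa_\sigma^0(x,y)=0
\]
term by term. Apply Lemma~\ref{lduflo} to the span of the components of $\cyc\varphi_{xy}(g)(g-1)z$.
\end{proof}

If a flat term has the same symbol as a combination of terms listed in Theorem~\ref{main}, we can subtract that combination and lower the degree. When the homogeneous solutions of \eqref{C} span a finite-dimensional space, this process stops. So, outside the series (4), it remains to show that the solutions of \eqref{C} are spanned by the constant and linear terms, the polynomials \eqref{quad}, and the sporadic $\kappa_\sigma^0$. In the rest of the proof $\g$ acts faithfully on a block~$M$.

\subsection{The classical system on the Cartan subalgebra}\label{s44}

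{\bf 1.} Let $\cK(\g)$ be the space of maps $R\colon\Lambda^2M\to\g$ satisfying the Bianchi identity $\cyc R(x,y)z=0$. The system \eqref{C} says that
\[
R(x,y)=\sum_k\partial^k\kappa(x,y)\,e_k
\]
belongs to $\cK(\g)\otimes\cS$. On $\h^*$ the form $\kappa$ pairs only opposite weights. Equivariance reads $\kappa(Ax,y)+\kappa(x,Ay)=(\la,[A,R(x,y)])$ for $A\in\g$. Hence, on $\h^*$,
\begin{equation}\label{R}
R(x,y)=d\kappa(x,y)-\sum_\alpha\frac{\kappa(e_{-\alpha}x,y)+\kappa(x,e_{-\alpha}y)}{(\la,\alpha)}\,e_\alpha ,
\end{equation}
where $d\kappa(x,y)\in\h$ is the differential along $\h^*$.

{\bf 2.} Suppose that $M$ has a form $B$ as in \eqref{ks2} and one-dimensional weight spaces. Write $\kappa(x,y)=B(x,Ly)$. On $\h^*$ the operator $L$ acts on $M_\mu$ by a scalar $k_\mu$, and $k_{-\mu}=-\eta k_\mu$. Let $c_{\mu\nu}$ be the eigenvalue of $e_\alpha e_{-\alpha}$ on $M_\nu$ if $\alpha=\nu-\mu$ is a root, and zero otherwise. Thus $c_{\mu\nu}=(\alpha,\alpha)/2$ if the $\alpha$-string consists of $\mu$ and $\nu$. By \eqref{R}, the Bianchi identity for vectors of weights $\mu,-\mu,\nu$, with $\mu\neq0$ and $\nu\ne\pm\mu$, is
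\begin{equation}\label{E}
\partial_\nu k_\mu=c_{\mu\nu}\frac{k_\mu-k_\nu}{(\la,\mu-\nu)}-c_{-\mu,\nu}\frac{k_\mu+\eta k_\nu}{(\la,\mu+\nu)} .
\end{equation}
For a block $E\oplus E^*$ with $\kappa(x,y)=\langle x,Ly\rangle$, the same computation gives \eqref{E} without the last term, for distinct weights $\mu,\nu$ of $E^*$.

{\bf 3.} Suppose that $M$ has a nondegenerate invariant symmetric form; this includes $E\oplus E^*$. Regard $\kappa$ as an element $L\in\so(M)\otimes\cS$. The Bianchi identity implies the usual pair symmetry of curvature tensors, so $R\in S^2\g\otimes\cS$. Thus all derivatives of $L$ lie in $\g$, and after subtracting a constant term we have $L\in\g\otimes\cS$. On $\h^*$ we get $L\in\h$, and
\[
R=dL+\sum_\alpha r_\alpha\,e_\alpha\otimes e_{-\alpha},\qquad r_\alpha=\frac{(L,\alpha)}{(\la,\alpha)} .
\]
For $R\in S^2\g\subset S^2\Lambda^2M$, the Bianchi identity means that the image of $R$ in $\Lambda^4M$ is zero.

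\subsection{Blocks with solutions of higher order}\label{s45}

We quote three results. They are proved over $\mathbb C$, but concern linear systems defined over $\mathbb Q$, so they hold over $\K$. For $\mathfrak a\subset\gl(E)$ let $\mathfrak a^{(k)}=(S^{k+1}E^*\otimes E)\cap(S^kE^*\otimes\mathfrak a)$.

\begin{enumerate}
\item[(A)] (Cartan, Kobayashi--Nagano \cite{KN}.) Let $\mathfrak a$ be irreducible. Either $\mathfrak a$ is one of $\gl(E)$, $\ssl(E)$, $\ssp(E)$, $\csp(E)$, or it has \emph{finite type}: $\mathfrak a^{(2)}=0$, and $\mathfrak a^{(1)}$ is zero or isomorphic to $E^*$. The last possibility occurs only if $\mathfrak a$ contains the scalars. Also $\csp(E)^{(1)}=\ssp(E)^{(1)}$ for $\dim E\ge4$.

\item[(B)] (Merkulov--Schwachh\"ofer \cite{MS}, see also \cite{Sc}.) Let $\g\subset\gl(M)$ be semisimple and irreducible. Suppose that it is a Berger algebra: the values of the elements of $\cK(\g)$ span $\g$, and there is a nonzero linear map $\psi\colon M\to\cK(\g)$ with $\cyc\psi(z)(x,y)=0$. Then $(\g,M)$ is one of
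\begin{equation}\label{good}
(\so_N,V),\quad(\ssp_{2n},V),\quad(\ssl_2\oplus\ssp_{2n},\K^2\otimes V),\quad(\so_7,\K^8),\quad(G_2,\K^7),
\end{equation}
or one of \eqref{six}, or one of
\begin{equation}\label{bad}
\begin{gathered}
(\ssl_n,V),\ (\ssl_n,S^2V),\ n\ge3;\qquad(\ssl_n,\Lambda^2V),\ n\ge5;\\
(\ssl_m\oplus\ssl_n,\K^m\otimes\K^n),\ m\ge2,\ n\ge3;\qquad(\so_{10},\K^{16});\qquad(E_6,\K^{27}).
\end{gathered}
\end{equation}

\item[(C)] For the modules \eqref{six}, the map $A\mapsto R_A$, where
\[
R_A(x,y)=2\omega(x,y)A+x\circ Ay-y\circ Ax,
\]
is an isomorphism $\g\to\cK(\g)$ \cite{MS}, \cite[Section~2]{CS}. For $(\ssl_2\oplus\ssp_{2n},\K^2\otimes V)$ with $n\ge2$, one has $\cK(\g)=\K R_0\oplus\cK(\ssp_{2n})$. Here $R_0$, the curvature of quaternionic projective space, is a combination of the two Casimir tensors with nonzero coefficients \cite{Sa}.
\end{enumerate}

\begin{Lemma}\label{llist}
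Let $\kappa$ be a solution of \eqref{C} whose second derivatives are not all zero. Then either $M=V\oplus V^*$ and $\g$ is one of $\gl_n$, $\ssl_n$, $\ssp_{2n}$, $\csp_{2n}$, or $(\g,M)$ is in \eqref{six} or \eqref{good}.
\end{Lemma}

\begin{proof}
{\bf 1.} Let $M=M_1\oplus M_2$. Let $\g_i$ and $X_i$ be the images of $\g$ and $X$ in $\gl(M_i)$. Let $\mathfrak s_i$ be the sum of the simple ideals of $\g$ acting nontrivially on $M_i$. Since $\kappa\ne0$, the modules $M_1$ and $M_2$ have a pair of opposite weights. In particular the center acts on them by opposite characters.

By \eqref{C}, $X_1x'\cdot\kappa(x,y)$ is symmetric in $x,x'\in M_1$. So $X_1\kappa$ lies in $\g_1^{(1)}\otimes M_2^*\otimes\cS$. For $\xi\in M_1^*$, the tensor $\xi(X_1x'')X_1x'\cdot\kappa(x,y)$ is symmetric in $x,x',x''$, so it lies in $\g_1^{(2)}\otimes M_2^*\otimes\cS$.

Suppose that $\g_1$ has finite type. Then any product of two entries of $X_1$ kills $\kappa$. Hence either $X_1\kappa$ or $\kappa$ is a nonzero invariant in $M_1^*\otimes M_2^*\otimes\cS$ whose coefficients are killed by the entries of $X_1$. Such coefficients are $\mathfrak s_1$-invariant, so
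\begin{equation}\label{hom}
\Hom_{\mathfrak s_1}(M_2,M_1^*)\ne0 .
\end{equation}
This implies $\mathfrak s_1\subset\mathfrak s_2$. If $\g_1$ does not have finite type, then $\mathfrak s_1$ is zero, or is simple and has no zero weight in $M_1$. The existence of opposite weights again gives $\mathfrak s_1\subset\mathfrak s_2$. By symmetry $\mathfrak s_1=\mathfrak s_2=[\g,\g]$.

If one of the $\g_i$ has finite type, then \eqref{hom} or its mirror image gives $M_2\cong M_1^*$. Then $\g=\g_i$ and all second derivatives of $\kappa$ vanish, a contradiction. So both $\g_i$ are among the four algebras in (A). The existence of opposite weights forces $M_2\cong M_1^*$.

{\bf 2.} Let $M$ be irreducible. The center acts trivially on the values of $\kappa$, so it is zero. Let $\mathfrak b\ne0$ be the ideal spanned by the values of the elements of $\cK(\g)$.

Suppose that $\mathfrak b\ne\g$. Then $M=E\otimes E'$, where $\mathfrak b$ acts faithfully and irreducibly on $E$, and $\dim E'\ge2$. By the Bianchi identity, $R(x,y)$ kills every copy of $E$ other than those containing $x$ and $y$. So $\dim E'=2$, the tensor $R$ pairs the two copies, and $\mathfrak b^{(1)}\ne0$. By (A), $\mathfrak b$ is $\ssl(E)$ or $\ssp(E)$. Since $E$ has a pair of opposite weights, $\mathfrak b=\ssp(E)$. Hence $\g=\ssl_2\oplus\ssp(E)$, which is in \eqref{good}.

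Suppose that $\mathfrak b=\g$. For $\xi\in M^*$ put $\psi(z)=\xi(Xz)R$. Differentiating \eqref{C} gives $\cyc\psi(z)(x,y)=0$, and $\psi\ne0$ for some $\xi$. So (B) applies, and we have to exclude \eqref{bad}. In each of these cases, except $(\ssl_4,S^2V)$, the center of the simply connected group acts on $\Lambda^2M$ by a nontrivial character, so $\kappa=0$.

For $(\ssl_4,S^2V)$ let $v_i$ be the basis of $V$, $E_{ij}$ the matrix units, and $f=\kappa(v_1v_2,v_3v_4)$. By \eqref{R},
\[
R(v_1^2,v_2^2)=0,\qquad R(v_1^2,v_3v_4)=\frac{-2fE_{12}}{\la_1-\la_2},\qquad R(v_2^2,v_3v_4)=\frac{2fE_{21}}{\la_1-\la_2}.
\]
The Bianchi identity for $v_1^2,v_2^2,v_3v_4$ reads $8fv_1v_2/(\la_1-\la_2)=0$. Permuting the indices, we get $\kappa=0$.
\end{proof}

For all other blocks the solutions of \eqref{C} are polynomials of degree at most one. These are the terms (1) and (2), so Theorem~\ref{main} holds for such blocks.

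\subsection{The three series}\label{s46}

{\bf 1. Classical solutions.} Consider $(\gl_n,V\oplus V^*)$, $(\so_N,V)$ and $(\ssp_{2n},V)$. By \eqref{R}, the Bianchi identity holds trivially on three weight vectors no two of which have opposite weights. So \eqref{C} is equivalent to \eqref{E}. The equations with $\nu=0$ are empty. Put $f_i=k_{-\ve_i}$ for $\gl_n$, $f_i=k_{\ve_i}$ for $\ssp_{2n}$, and $f_i=k_{\ve_i}/\la_i$ for $\so_N$. In all three cases the remaining equations become
\begin{equation}\label{EPD}
\frac{\partial f_i}{\partial u_l}=\frac{f_i-f_l}{u_i-u_l},\qquad i\ne l .
\end{equation}

\begin{Lemma}\label{lEPD}
For $n\ge2$, the homogeneous solutions of \eqref{EPD} in $F$ are spanned by the gradients, in the variables $u_i$, of the functions $\la_j^m/\chi_j$, $m\in\mathbb Z$.
\end{Lemma}

\begin{proof}
For any function $\pi$, the product $(u_j-u_l)\pi(\la_j)/\chi_j$ does not depend on $u_l$ for $l\neq j$. It follows at once that the gradient of $\pi(\la_j)/\chi_j$ solves \eqref{EPD}. Fix a degree of homogeneity. Euler's identity and \eqref{EPD} express all first derivatives of $(f_i)$ linearly through $(f_i)$. So there are at most $n$ independent solutions of this degree, even in the field $F(\log\la_1,\dots,\log\la_n)$.

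Let $m$ correspond to the given degree. If the $n$ gradients are independent, we are done. Otherwise some sum $\sum_jc_j\la_j^m/\chi_j$ is constant. The absence of poles at $\la_i=\la_j$ forces all $c_j$ to be equal, so there is only one relation. The gradient of $\sum_j\la_j^m\log\la_j/\chi_j$ then satisfies Euler's identity and supplies the missing solution. It is not rational, so the rational solutions are as stated.
\end{proof}

{\bf 2. The general linear series.} Let $n\ge2$. By Lemmas~\ref{lpot} and~\ref{lEPD}, $\kappa_\sigma$ is flat for $\sigma=\tau(\la_j)/\chi_j$ with $\tau=t^m$, and the symbols of these terms span the homogeneous solutions. For general $\tau$ the left side of \eqref{J} is a finite sum $\sum_{l\in\mathbb Z}b_l\,\tau(\la_j+l)$ with $b_l$ independent of $\tau$. It vanishes for all polynomials $\tau$, so all $b_l$ vanish. Thus $\kappa_\sigma$ is flat for every $\tau\in\K(t)$. For $i\ne j$ the coefficient of $P_{-\ve_i}$ in $(g-1)\sigma$ is
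\begin{equation}\label{glcoef}
-\frac{\tau(\la_j)}{(\la_j-\la_i+1)\chi_j}.
\end{equation}

{\bf 3. The orthogonal and symplectic series.} Let $n\ge2$ and $N=\dim V$. Label the weights of $V$ by $a=\pm1,\dots,\pm n$, and also $a=0$ if $N$ is odd. Put $\ve_{-a}=-\ve_a$, $\la_{-a}=-\la_a$, $P_a=P_{\ve_a}$, $c_a=\la_a+\frac12$ for $a\ne0$, and $c_0=0$. The eigenvalues of the Casimir element give
\[
Y:=\sum_ke_k\otimes e^k+\frac{N-\eta}2=\sum_ac_aP_a .
\]
Let $A^t$ be the transpose of $A\in\End V\otimes\UU$ in the first factor, with respect to $B$. If $A$ is invariant, then moving $e^k$ to the left gives
\[
\Big(A\sum_ke_k\otimes e^k\Big)^t=-\Big(\sum_ke_k\otimes e^k\Big)A^t-\sum_ke_k[e^k,A^t],
\]
where the last sum involves only the first factor. There $\sum_ke_ke^k=N-\eta$ and $\sum_ke_kA^te^k=\tr A-\eta A$. Hence $(AY)^t=-YA^t+\tr A-\eta A$. For $A=P_b$ we obtain a relation familiar from Nazarov's orthogonal form \cite{Na}:
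\begin{equation}\label{transp}
(c_b+Y)P_b^t=w_b-\eta P_b,\qquad w_b=\tr P_b\in F .
\end{equation}
Evaluation in finite-dimensional modules with large highest weight, and Weyl's dimension formula, give $w_{\pm j}=D_j[\pm\ve_j]/D_j$.

Let $\sigma=\pi(\la_j)/D_j$. Comparing the coefficients of each $P_a$, one checks that
\[
(g-1)\sigma=\sum_{b=\pm j}\Big(\sigma[\ve_b]P_b-\sigma\frac{c_b}{\la_b}(c_b+Y)^{-1}\Big).
\]
By \eqref{transp}, $(c_b+Y)^{-1}=w_b^{-1}\big(P_b^t+\eta P_b/(2c_b)\big)$. The form $B(x,Ay)-B(y,Ax)$ does not change if $P_b^t$ is replaced by $-\eta P_b$ in $A$. This replacement turns $(g-1)\sigma$ into $\sum_{b=\pm j}(\sigma[\ve_b]+\eta\sigma/w_b)P_b$. Therefore
\begin{equation}\label{pitau}
\kappa_\sigma=\kappa_{j,\tau},\qquad\tau(t)=\pi(t+1)+\eta\pi(t).
\end{equation}

We have $\kappa_{j,\tau}(x,y)=B(x,(A-\eta A^t)y)$ with $A$ as in \eqref{kjt}. By \eqref{transp}, for $a\ne0,-j$ the coefficient of $P_a$ in $A-\eta A^t$ is
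\begin{equation}\label{coef}
-\frac1{D_j}\Big(\frac{\eta\,\tau(\la_j)}{\la_a+\la_j+1}+\frac{\tau(\la_j-1)}{\la_a-\la_j+1}\Big)+\delta_{aj}\,\frac{2\la_j+2}{2\la_j+1}\,\frac{\tau(\la_j)}{D_j[\ve_j]} .
\end{equation}
Take $\tau=t^m$, $m\in\mathbb Z$, and put $s=\la_j^m/D_j$. For $a=1,\dots,n$ the leading part of \eqref{coef} is
\[
k_{\ve_a}=\partial_as\quad(\eta=1),\qquad k_{\ve_a}=\la_a^{-1}\partial_a(\la_js)\quad(\eta=-1).
\]
These values determine the symbol, because it is skew. By Lemma~\ref{lEPD}, the symbols of the terms $\kappa_{j,t^m}$ solve \eqref{C} and span its homogeneous solutions.

In particular, by \eqref{pitau}, $\kappa_\sigma^0$ solves \eqref{C} when $\pi$ is a monomial. Every polynomial $\tau$ arises in \eqref{pitau} from a polynomial $\pi$. So Lemma~\ref{lpot} shows that $\kappa_{j,\tau}$ is flat for polynomial $\tau$. As in paragraph 2, it is then flat for all $\tau\in\K(t)$.

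{\bf 4. Completeness.} Let $\kappa$ be flat, for one of the three series with $n\ge2$. Subtracting symbols repeatedly, we write $\kappa$ over $\hat F$ as the sum over $j$ of the terms (4) with some Laurent series $\tau_j\in\K((t^{-1}))$. We must show that the $\tau_j$ are rational.

A finite-dimensional subspace of $\K((t^{-1}))$ has a basis of series of distinct degrees. Products of such basis elements in different variables have distinct leading monomials. So $\bigotimes_j\K((\la_j^{-1}))$ embeds in $\hat F$. Hence, if for each $j$ the series $1,v_{j1},v_{j2},\dots$ are linearly independent over $\K(t)$, then $1$ and all the $v_{jl}(\la_j)$ are linearly independent over $F$.

Since $\kappa$ has rational coefficients, it follows that each of its $n$ summands has rational coefficients. For $\gl_n$, formula \eqref{glcoef} shows that $\tau_j$ is rational. In the other cases take $i\ne j$. The coefficients \eqref{coef} for $a=i$ and $a=-i$ are independent linear combinations of $\tau_j(\la_j)$ and $\tau_j(\la_j-1)$, so again $\tau_j$ is rational.

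{\bf 5. Rank one.} For $\gl_1$ and $\ssp_2$ we have $\Lambda^3M=0$, so every term is flat. For $\so_3$ the classical system is empty, so $\kappa_\sigma$ is flat for $\sigma=\la_1^m$, $m\ge1$. Here \eqref{J} is a system of linear difference equations for a single rational function of one variable. It has infinitely many independent solutions, so it is trivial.

\subsection{Quadratic and sporadic terms. End of the proof of Theorem \ref{main}}\label{s47}

We solve \eqref{C} in the remaining cases of Lemma~\ref{llist}.

{\bf 1. The modules \eqref{six}.} We have $(R_A(x,y),C)=\omega(x,q(A,C)y)$, where
\[
q(A,C)=2(A,C)-AC-CA .
\]
So the derivative of \eqref{quad} is $R_p$, and \eqref{quad} is a solution.

For any solution, (C) gives $R=R_A$ with an invariant $A\in\g\otimes\cS$. The symmetry of second derivatives reads
\begin{equation}\label{qq}
q(\partial_CA,C')=q(C,\partial_{C'}A),\qquad C,C'\in\g.
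\end{equation}
On $\h^*$, equivariance gives $A\in\h$ and $\partial_{e_\alpha}A=r_\alpha e_\alpha$ with $r_\alpha=(A,\alpha)/(\la,\alpha)$. For distinct simple roots $\alpha,\beta$, equation \eqref{qq} gives
\[
(r_\alpha-r_\beta)(e_\alpha e_\beta+e_\beta e_\alpha)=0\quad\text{on }M.
\]
The anticommutator is nonzero if $\alpha$ and $\beta$ belong to different simple ideals. It is also nonzero if $(\beta,\alpha^\vee)=-1$. Indeed, otherwise its commutator with $e_{-\alpha}$ would give $2(\mu,\alpha^\vee)=1$ for every weight $\mu$ with $e_\beta M_\mu\ne0$. Hence $r_\alpha=r$ is the same for all simple roots, and $A=r\la$.

Now take $C\in\h$ and $C'=e_\alpha$ in \eqref{qq}. We get $(\partial_Cr)\,q(\la,e_\alpha)=0$. On $M_\mu$ the operator $q(\la,e_\alpha)$ equals $-(\la,2\mu+\alpha)e_\alpha$. It is nonzero for some simple $\alpha$, since the highest weight of $M$ is not half of a simple root. So $r$ is constant, and $\kappa$ is a multiple of \eqref{quad} plus a constant term.

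{\bf 2. $\ssl_n$ on $V\oplus V^*$.} The solutions are those for $\gl_n$ which do not depend on the central variable. By Lemma~\ref{lEPD}, a homogeneous one is $\kappa^0_\sigma$ with $\sigma=\sum_jc_j\la_j^m/\chi_j$, where $\sum_i\partial_i\sigma=m\sum_jc_j\la_j^{m-1}/\chi_j$ must be constant. This holds for $m=0$, which gives the sporadic terms. For $m\ne0$ and $\sigma\neq0$ it forces all $c_j$ to be equal and $1\le m\le n$. Then $\sigma$ is a polynomial of degree at most one, and the term is constant.

{\bf 3. $\ssp_{2n}$ and $\csp_{2n}$ on $V\oplus V^*$, $n\ge2$.} By (A), $R$ takes values in $\ssp_{2n}$. By paragraph 3 of Section~\ref{s44}, we may then subtract a constant term and assume that $L$ lies in $\ssp_{2n}$ and does not depend on the central variable. Put $k_i=k_{\ve_i}=-k_{-\ve_i}$. The equations \eqref{E} for $\mu=\ve_i$ and $\nu=\pm\ve_l$, $l\ne i$, are
\[
\partial_lk_i=\frac{k_i-k_l}{\la_i-\la_l}=-\frac{k_i+k_l}{\la_i+\la_l}.
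\]
So $s=\la_ik_i$ does not depend on the index $i$, and $\partial_ls=-s/\la_l$. Thus $\kappa$ is a multiple of $\kappa^0_\sigma$ with $\sigma=1/(\la_1\cdots\la_n)$.

Conversely, identify $\ssp_{2n}$ with symmetric matrices $p$. Then $\sigma$ is a multiple of $(\det p)^{-1/2}$. Its Hessian is proportional to $(p^{ij}p^{kl}+p^{ik}p^{jl}+p^{il}p^{jk})\sigma$, where $(p^{ij})=p^{-1}$. This tensor is totally symmetric. So the $2\times2$ minors of $X$ on $V$ kill $\sigma$, which is \eqref{C}.

{\bf 4. $\ssl_2\oplus\ssp_{2n}$ on $\K^2\otimes V$, $n\ge2$.} By (C), $R=cR_0+R'$ with $c\in\cS$ and $R'\in S^2\ssp_{2n}\otimes\cS$. By paragraph 3 of Section~\ref{s44}, the derivative of $R$ lies in $S^3\g\otimes\cS$. Since $R$ has no component in $\ssl_2\otimes\ssp_{2n}$, this symmetry shows that $c$ does not depend on the variables of $\ssp_{2n}$. The product of a nonzero vector and the Casimir tensor of $\ssl_2$ is never totally symmetric, so $c$ is constant.

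Subtracting the linear term $cR_0$, we are left with $L\in\ssp_{2n}\otimes\cS$, independent of the variables of $\ssl_2$. This is the system solved in paragraph 3 above.

{\bf 5. $G_2$ on $\K^7$ and $\so_7$ on $\K^8$.} These modules have no invariant skew form, so $L\in\g\otimes\cS$. The nonzero weights are $\pm\mu_i$, where $\sum_i\mu_i=0$. For $G_2$ we take $\mu_i=\ve_i$. For $\so_7$ we take the four weights $\frac12(\pm\ve_1\pm\ve_2\pm\ve_3)$ with an even number of minus signs.

We compute the image of $R$ in the zero weight space of $\Lambda^4M$. The components with weights $\mu_i,-\mu_i,\mu_l,-\mu_l$ give \eqref{E}. There are two more components: the product of the vectors of weights $\mu_i$, completed for $G_2$ by the vector of weight zero, and the opposite product. The three ways of splitting such a product into pairs contribute nonzero multiples of $r_{\ve_1},r_{\ve_2},r_{\ve_3}$. The cyclic permutation matrix in the subgroup $\mathrm{SL}_3$ with roots $\ve_i-\ve_j$ fixes the product, so the three multiples are equal. With $L_i=(L,\ve_i)$, the only additional equation is therefore
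\begin{equation}\label{constr}
L_1/\la_1+L_2/\la_2+L_3/\la_3=0 .
\end{equation}

The products $\mu_i\mu_l$, $i\ne l$, span $S^2\h^*$. So \eqref{E} expresses $dL$ linearly through $L$, and solutions independent over $\K$ are independent over $F$. By \eqref{constr}, the space of solutions has dimension at most one for $G_2$ and at most two for $\so_7$. It remains to check that the potentials in (5) give solutions, with $L_i=\partial_i\sigma$.

For $G_2$, the equations \eqref{E} are
\[
\partial_2L_1=\frac{L_1-L_2}{\la_1-\la_2}-\frac{L_3}{3\la_3}
\]
and their permutations. For the potential in (5) we have $L_i=-\sigma\sum_{l\ne i}(\la_i-\la_l)^{-1}$, and both sides equal
\[
2\sigma\Big(\frac1{(\la_1-\la_3)(\la_2-\la_3)}-\frac1{(\la_1-\la_2)^2}\Big).
\]
The left side of \eqref{constr} equals $\sigma(\la_1+\la_2+\la_3)/(\la_1\la_2\la_3)=0$.

For $\so_7$, the equations \eqref{E} are equivalent to
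\[
\partial_2L_3=r_{\ve_2-\ve_3}-r_{\ve_2+\ve_3},\qquad
\partial_1L_1-\partial_2L_2-\partial_3L_3=2(r_{\ve_2-\ve_3}+r_{\ve_2+\ve_3}-r_{\ve_1})
\]
and their permutations. Let $\sigma=1/\chi_j$ and $f_i=\partial\sigma/\partial u_i$, so that $L_i=2\la_if_i$. The first equation is \eqref{EPD}, and it holds. The function $\sigma$ is invariant under a common translation of the $u_i$. Hence $f_1+f_2+f_3=0$, which is \eqref{constr}, and $\partial f_i/\partial u_i=-\sum_{l\ne i}\partial f_i/\partial u_l$. Using these identities and \eqref{EPD}, we find that both sides of the second equation equal
\[
-8f_1+4(u_2+u_3)\frac{f_2-f_3}{u_2-u_3}.
\]
The functions $1/\chi_j$ span a two-dimensional space, so we have found all solutions.

In paragraphs 1--5 the space of solutions is finite-dimensional, and Lemmas~\ref{lpoly} and~\ref{lpot} lift it to the terms listed in Theorem~\ref{main}. By the remark at the end of Section~\ref{s43}, the theorem follows. \qed

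\subsection{Infinitesimal Hecke algebras. Proof of Corollary \ref{cor}}\label{s48}

By \cite{EGG}, the PBW property of $H_\kappa$ is equivalent to \eqref{J} in $M\otimes\U(\g)$. Since $\U(\g)\subset\UU$, it is equivalent to the flatness of $\kappa$. So Proposition~\ref{pblocks}(i) applies, and $\U(\g)\cap\UU(\kk_{ij})=\U(\kk_{ij})$.

Consider a block with kernel $\kk$. Expanding $\kappa_{ij}$ in a basis of the center of $\U(\kk)$ reduces the problem to the faithful case. There, by Lemmas~\ref{lsymb} and~\ref{lpoly} and induction on the degree, the flat terms with values in $\U(\g)$ are the symmetrizations of the polynomial solutions of \eqref{C}. All solutions were found in Sections~\ref{s45}--\ref{s47}. The sporadic ones have negative degree, so they do not occur. \qed

\end{document}
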